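\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Ox}{\mathcal{O}_X}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Gr}{\mathrm{Gr}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ad}{ad}
\newcommand{\MS}{\mathcal{M}S}
\newcommand{\MO}{\mathcal{M}O}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\e}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{criterion}[theorem]{Criterion}
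\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Segre strata via generic smoothness]{The Segre strata of symplectic and orthogonal bundles over a curve via generic smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Choe and Hitching described the stratification of the moduli spaces of symplectic and orthogonal bundles of rank $2n$ over a curve by the largest degree of a rank $n$ isotropic subbundle. We give a short proof of their theorems which treats both cases at once. To each isotropic subbundle of a general symplectic or orthogonal extension we attach a normal bundle, whose first cohomology vanishes by generic smoothness. Riemann--Roch then gives the stability of the extension, the uniqueness of its maximal subbundle in the lower strata, the dimensions of the strata and the sharp upper bound on the Segre invariant. Neither secant varieties nor the Hirschowitz lemma are needed.
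\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective curve of genus $g \ge 2$. Sorting the rank two bundles over $X$ by the largest degree of a line subbundle, one obtains the \textsl{Segre stratification} of their moduli space, described by Lange and Narasimhan \cite{LN}. In higher rank, the corresponding results are due to Hirschowitz \cite{Hir}, Brambila-Paz--Lange \cite{BPL} and Russo--Teixidor i Bigas \cite{RT}. The symplectic and orthogonal analogues were found by Choe and Hitching \cite{CH}. Our purpose is to give a simpler proof of the main theorems of \cite{CH}.

We first set up the notation. A \textsl{symplectic} (resp., \textsl{orthogonal}) bundle is a vector bundle $V$ of rank $2n$ carrying a nondegenerate alternating (resp., symmetric) form $\omega$ with values in $\Ox$. In the orthogonal case it is understood that $\det V$ is trivial and that $n \ge 2$; for $n=1$ there are only the bundles $L \oplus L^{-1}$. In both cases we call an isotropic subbundle of rank $n$ \textsl{Lagrangian}. The bundle $V$ is \textsl{stable} (resp., \textsl{semistable}) if all its nonzero isotropic subbundles have negative (resp., nonpositive) degree. Put
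\[
t(V) \ := \ \min \{ -2 \deg E : E \subset V \text{ a Lagrangian subbundle} \},
\]
and let $M(V)$ be the projective scheme of those $E$ which attain the minimum.

Let $\MS_X(2n)$ and $\MO_X(2n)$ be the moduli spaces of semistable symplectic and orthogonal bundles. By Serman \cite{Ser}, they embed in the moduli space of semistable vector bundles. The second has two components $\MO_X(2n)^+$ and $\MO_X(2n)^-$, on which the Stiefel--Whitney class $w_2$ is trivial and nontrivial respectively. The \textsl{strata} $\MS_X(2n;t)$ and $\MO_X(2n;t)$ consist of the points represented by a semistable $V$ with $t(V) = t$. The following are Theorems 1.1--1.3 of \cite{CH}.

\begin{theorem} \label{mainsymp} \
\begin{enumerate}
\item Every symplectic bundle $V$ of rank $2n$ satisfies $t(V) \le n(g-1)+1$, and a general $V \in \MS_X(2n)$ satisfies $t(V) \ge n(g-1)$.
\item Let $t$ be even, with $2 \le t \le n(g-1)$. Then $\MS_X(2n;t)$ is nonempty and irreducible of dimension
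\[ \tfrac{1}{2} \left( n(3n+1)(g-1) + (n+1)t \right). \]
If $t < n(g-1)$, it lies in the closure of $\MS_X(2n;t+2)$.
\item If $t$ is even and $2 \le t < n(g-1)$, then a general $V \in \MS_X(2n;t)$ has exactly one maximal Lagrangian subbundle. For a general $V \in \MS_X(2n)$, the dimension of $M(V)$ is $0$ if $n(g-1)$ is even, and $\frac{n+1}{2}$ if it is odd.
\end{enumerate}
\end{theorem}

\begin{theorem} \label{parity}
The degrees of the Lagrangian subbundles of an orthogonal bundle $V$ are all congruent modulo $2$. If $V$ is semistable, they are even when $V \in \MO_X(2n)^+$ and odd when $V \in \MO_X(2n)^-$.
\end{theorem}

\begin{theorem} \label{mainorth} \
\begin{enumerate}
\item Every orthogonal bundle $V$ of rank $2n$ satisfies $t(V) \le n(g-1)+3$. The general values of $t(V)$ on the two components $\MO_X(2n)^\pm$ are the two even integers in the interval $[n(g-1), \, n(g-1)+3]$.
\item Let $t$ be even, with $2 \le t \le n(g-1)$. Then $\MO_X(2n;t)$ is nonempty and irreducible of dimension
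\[ \tfrac{1}{2} \left( n(3n-1)(g-1) + (n-1)t \right). \]
If $t < n(g-1)$, it lies in the closure of $\MO_X(2n;t+4)$.
\item If $t$ is even and $2 \le t < n(g-1)$, then a general $V \in \MO_X(2n;t)$ has exactly one maximal Lagrangian subbundle.
\end{enumerate}
\end{theorem}

Let us recall how these results were obtained. Theorem \ref{mainsymp} (1), together with the rank four case of the rest of that theorem, was first proven in \cite{CH1} by means of the Terracini lemma. The general proof in \cite{CH} represents extension classes by principal parts, puts these in normal form, and translates the existence of Lagrangian subbundles into conditions on secant varieties. Stability of a general extension is proven separately, starting from a case analysis in low degree. The proof also relies on Hirschowitz's results on subbundles and tensor products of general bundles, and on a variant for $F \otimes F$ from \cite{CH1}. Later, the orthogonal upper bound was proven again in \cite{CH2} by secant non-defectivity. For Segre invariants of other groups, see Hitching--Zamora \cite{HZ}.

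We replace these tools by one vanishing statement. A bundle $V$ with a Lagrangian subbundle $E$ is a principal bundle for a parabolic group $P$. A second isotropic subbundle $F \subset V$ gives a flag $E \cap F \subset F$. This flag is a section of an associated fibration whose fiber is smooth and has an open $P$-orbit. When $(V,E)$ is general, the open orbit forces the normal bundle $N_F$ of the section to satisfy $H^1(X, N_F) = 0$. Apart from the parity and closure statements, which have short direct proofs, everything is then read off from $\chi(N_F)$.

Several ingredients come from earlier work. The vanishing argument is modeled on the proof that rational curves through a very general point are free (Koll\'ar \cite[II.3]{Kol}). For parabolic reductions of a bundle which is general in the whole moduli space, statements of this kind are known; see Holla \cite{Hol} and Cheong--Choe--Hitching \cite[\S 3.2]{CCH}. What we add is to run the argument for the nonreductive group $P$ and a nonhomogeneous fiber, so that it applies on every stratum. The sorting of subbundles $F$ by their intersection with $E$ is taken from Lange--Newstead \cite{LaNe} and \cite{CH}, and the estimate in Proposition \ref{lagrangian} is the counterpart of the parameter counts in \cite[\S\S 4--5]{CH}. For the closure relations we use Hecke transformations (see \cite{BG} and \cite{CCL}), in the spirit of the elementary transformations of \cite{BPL} and \cite{RT}.

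In \S 2, we list the foundational facts which we assume, and introduce the spaces of pairs $(V,E)$. In \S 3, we prove the vanishing statement and draw two numerical consequences. The three theorems are deduced in \S 4.

\section{Parameter spaces of extensions}

In order to treat the two cases together, we use the following notation.
\[
\begin{array}{c|c|c|c|c}
 & \e & d & S(E) & \M \\ \hline
\text{symplectic} & 1 & 1 & \Sym^2 E & \MS_X(2n) \\
\text{orthogonal} & -1 & 2 & \wedge^2 E & \MO_X(2n)
\end{array}
\qquad \qquad \gamma := \frac{n(g-1)}{2}.
\]
If $W$ is a bundle of rank $m$, then $S(W)$ has rank $\frac{1}{2}m(m+\e)$ and degree $(m+\e) \deg W$. Note that $n + \e > 0$.

\subsection{Moduli of principal bundles} \label{facts}

We assume the following standard facts. See \cite{Beh} and \cite{Hof} for the stacks, and \cite{Rth1}, \cite{Rth2} and \cite{Ram} for stability and moduli spaces.

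\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item For a linear algebraic group $\Gamma$, the stack $\Bun_\Gamma$ of principal $\Gamma$-bundles over $X$ is smooth, of dimension $-\chi(\ad \xi)$ at a bundle $\xi$. The first order deformations of $\xi$ are classified by $H^1(X, \ad \xi)$.
\item If $\Gamma$ is connected and reductive, the components of $\Bun_\Gamma$ correspond to the topological types of bundles, that is, to the elements of $\pi_1(\Gamma)$. A general vector bundle of any given rank and degree is semistable.
\end{enumerate}

Let $\cB$ be the stack of all symplectic (resp., orthogonal) bundles of rank $2n$. By (a) and (b), it is smooth of dimension $n(2n+\e)(g-1)$ and has $d$ components, which in the orthogonal case are distinguished by $w_2$.

\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\setcounter{enumi}{2}
\item The semistable bundles form an open substack $\cB^{ss} \subset \cB$ of finite type, with a surjective morphism $\rho \colon \cB^{ss} \to \M$. A stable bundle has a finite group of isometries, and is the only point in its fiber of $\rho$.
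\end{enumerate}

We also recall why the locus $\{ t(V) \le 2e \}$ is closed in $\cB$. It is the image of the relative Quot scheme of isotropic subsheaves of rank $n$ and degree $-e$, which is proper over $\cB$.

\subsection{The stack of pairs}

Fix a Lagrangian subspace $E_0$ of the standard symplectic or orthogonal space $\cc^{2n}$. The isometries preserving $E_0$ form the group
\[ P \ = \ \GL(E_0) \ltimes S(E_0). \]
A principal $P$-bundle is the same thing as a pair $(V,E)$, where $V \in \cB$ and $E \subset V$ is a Lagrangian subbundle. Here $V$ is an extension of $E^*$ by $E$, and the adjoint bundle $\ad(V,E)$ is an extension of $\End(E)$ by $S(E)$.

For $e \ge 1$, let $\cL_e \subset \Bun_P$ be the stack of pairs with $\deg E = -e$. The forgetful map $\pi_e \colon \cL_e \to \cB$ is representable and of finite type, as $\cL_e$ is open in the Quot scheme just mentioned. We write $\cZ_e$ for the closure of its image.

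\begin{lemma} \label{pairs}
The stack $\cL_e$ is smooth and irreducible, and
\[
\dim \cL_e \ = \ \tfrac{1}{2} n(3n+\e)(g-1) + (n+\e)e \ = \ \dim \cB + (n+\e)(e - \gamma).
\]
\end{lemma}

\begin{proof}
By (a), it is smooth of dimension $-\chi(\End(E)) - \chi(S(E))$, which is the stated number. Multiplying the $S(E_0)$-components of the transition functions by a scalar $s$, we get a family over $\A^1$ joining $(V,E)$ to the split pair $(E \oplus E^*, E)$. The split pairs are parameterized by the connected stack of vector bundles of rank $n$ and degree $-e$. So $\cL_e$ is connected, and hence irreducible.
\end{proof}

\begin{lemma} \label{hecke}
We have $\cZ_e \subset \cZ_{e+d}$.
\end{lemma}

\begin{proof}
Let $(V,E) \in \cL_e$, and let $z$ be a uniformizer at a point $x \in X$. Near $x$, choose a frame $a_1, \ldots, a_n$ of $E$ and a frame $b_1, \ldots, b_n$ of a Lagrangian complement, with $\omega(a_i, b_j) = \delta_{ij}$. Define a local endomorphism $\theta$ of $V$ by
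\[
a_1 \mapsto b_1 \quad \text{(symplectic case)}, \qquad a_1 \mapsto b_2, \ \ a_2 \mapsto -b_1 \quad \text{(orthogonal case)},
\]
all other frame vectors being sent to zero. For $s \in \cc$, the map $1 + s\theta/z$ is an isometry over a punctured neighborhood of $x$, with inverse $1 - s\theta/z$. Let $V_s$ be the sheaf of rational sections of $V$ which equals $V$ away from $x$, and $(1 + s\theta/z)V$ near $x$. This defines a morphism $\A^1 \to \cB$ with $V_0 = V$.

Suppose $s \ne 0$. A rational section $u$ of $E$ belongs to $V_s$ at $x$ if and only if $u - s\theta(u)/z$ is regular at $x$ as a section of $V$. Since $u$ and $\theta(u)$ lie in complementary summands, this says that $u$ is regular and that its first $d$ coordinates vanish at $x$. Thus the Lagrangian subbundle of $V_s$ which agrees generically with $E$ has degree $-e-d$. Hence $V_s \in \cZ_{e+d}$ for all $s \neq 0$, and so also for $s = 0$.
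\end{proof}

\section{Isotropic subbundles of a general extension}

\subsection{A variety of isotropic flags}

For $0 \le r \le k \le n$, let $Y = Y_{r,k}$ be the variety of flags $H_0 \subset F_0$ of isotropic subspaces of $\cc^{2n}$ such that
\[ \dim H_0 = r, \qquad \dim F_0 = k \qquad \text{and} \qquad H_0 \subset E_0. \]
It is a fiber bundle over $\Gr(r, E_0)$, whose fiber is the Grassmannian of isotropic $(k-r)$-planes in $H_0^\perp/H_0$. Thus $Y$ is smooth, though possibly disconnected, and $P$ acts on it. By the usual description of the tangent spaces of these two Grassmannians, the tangent space of $Y$ at $(H_0, F_0)$ has a natural filtration with graded pieces
\begin{equation} \label{tangent}
\Hom(H_0, E_0/H_0), \qquad \Hom(F_0/H_0, F_0^\perp/F_0), \qquad S\left((F_0/H_0)^*\right).
\end{equation}

\begin{lemma} \label{orbit}
The group $P$ acts transitively on the open subset $Y^\circ \subset Y$ defined by $F_0 \cap E_0 = H_0$.
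\end{lemma}

\begin{proof}
Given a point of $Y^\circ$, let $b_1, \ldots, b_{k-r}$ be a basis of a complement of $H_0$ in $F_0$. As $E_0^\perp = E_0$, these vectors define independent linear forms on $E_0/H_0$. Hence $E_0$ has a basis $a_1, \ldots, a_n$, with the last $r$ vectors spanning $H_0$, such that $\omega(a_i, b_j) = \delta_{ij}$. The $a_i$ and $b_j$ form a basis of $E_0 + F_0$ whose Gram matrix does not depend on the chosen point. By Witt's extension theorem, the bases attached to two points of $Y^\circ$ differ by an isometry of $\cc^{2n}$. This isometry preserves $E_0$ and takes one flag to the other.
\end{proof}

Now let $(V,E) \in \cL_e$, and let $F \subset V$ be an isotropic subbundle. The sheaf
\[ H \ := \ E \cap F \ = \ \Ker (F \to E^*) \]
is a subbundle of both $E$ and $F$. Throughout, we write
\[ \rk F = k, \qquad \deg F = -f, \qquad \rk H = r, \qquad \deg H = -h, \]
and call $(k,f,r,h)$ the \textsl{type} of $F$. The flag $H \subset F$ is a section $\sigma_F$ of the fibration over $X$ with fiber $Y_{r,k}$ associated to the $P$-bundle $(V,E)$. Over all but finitely many points of $X$, it takes values in $Y^\circ$.

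Let $N_F$ be the pullback by $\sigma_F$ of the tangent bundle along the fibers. By (\ref{tangent}), it has a filtration with graded pieces $\Hom(H, E/H)$, $\Hom(F/H, F^\perp/F)$ and $S((F/H)^*)$. Since $F^\perp/F$ is self-dual of rank $2(n-k)$, we obtain
\begin{align}
\rk N_F &= r(n-r) + 2(k-r)(n-k) + \tfrac{1}{2}(k-r)(k-r+\e), \label{rank} \\
\deg N_F &= (nh - re) + 2(n-k)(f-h) + (k-r+\e)(f-h) \nonumber \\
 &= (2n-k-r+\e)f + (k+r-n-\e)h - re. \label{degree}
\end{align}

\subsection{A cohomological criterion}

The next statement is the heart of the proof. It gives a necessary condition for a type to occur in a general extension.

\begin{criterion} \label{vanishing}
Let $(V,E)$ be general in $\cL_e$. Then the isotropic subbundles $F \subset V$ of degree $\ge -e$ have finitely many types, and each of them satisfies $H^1(X, N_F) = 0$. In particular $\chi(N_F) \ge 0$, and the isotropic subbundles of the same type as $F$ form a family of dimension at most $\chi(N_F)$.
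\end{criterion}

\begin{proof}
\textit{Step 1.} We show that each $\sigma_F$ extends to every first order deformation of $(V,E)$. Choose a smooth morphism $T \to \cL_e$ from an irreducible affine variety. Its image is open and dense, and every first order deformation of a member of this family is induced by a tangent vector to $T$. The degrees of $H \subset E$ and $F/H \subset E^*$ are bounded above uniformly on $T$, and their sum is at least $-e$. So only finitely many types occur over $T$.

Let $\Sigma \to T$ be the scheme of flags of subbundles $H \subset F$ having the ranks and degrees given by these types, with $F$ isotropic and $H \subset E$. It is of finite type, since for each type it is locally closed in a product of two relative Quot schemes. Partition $\Sigma_{\mathrm{red}}$ into finitely many smooth locally closed subvarieties. By generic smoothness, after replacing $T$ by a dense open subset, each of them is smooth over $T$ or empty. Then at every point of $\Sigma$, every tangent vector to $T$ lifts to $\Sigma$. This is what we claimed.

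\textit{Step 2.} Differentiating the action of $P$ on $Y$ along $\sigma_F$, we get a bundle map
\[ \phi \colon \ad(V,E) \to N_F. \]
Represent a class in $H^1(X, \ad(V,E))$ by a cocycle $(\xi_{ij})$ on an affine cover. The corresponding deformation over $\cc[\eta]/(\eta^2)$ is obtained by gluing trivial deformations by the maps $1 + \eta\, \xi_{ij}$. An extension of $\sigma_F$ to it is given by local sections $\nu_i$ of $N_F$ with $\nu_i - \nu_j = \phi(\xi_{ij})$. Therefore, by Step 1, the map
\[ H^1(\phi) \colon H^1(X, \ad(V,E)) \to H^1(X, N_F) \]
is zero. On the other hand, by Lemma \ref{orbit}, the map $\phi$ is surjective wherever $\sigma_F$ takes values in $Y^\circ$, so its cokernel is torsion. Since $X$ is a curve, $H^1(\phi)$ is surjective. Hence $H^1(X, N_F) = 0$.

The last statement follows because the Zariski tangent space at $\sigma_F$ to the scheme of sections is $H^0(X, N_F)$, which now has dimension $\chi(N_F)$.
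\end{proof}

\subsection{Lagrangian subbundles and stability}

We now evaluate
\[ \chi(N_F) \ = \ \deg N_F - (g-1) \rk N_F, \]
first for $k = n$ and then for $k < n$.

\begin{proposition} \label{lagrangian}
Let $(V,E)$ be general in $\cL_e$, and let $F \ne E$ be a Lagrangian subbundle of $V$ of degree $-f \ge -e$. Then
\[ f \ge \gamma \qquad \text{and} \qquad \chi(N_F) \le (n+\e)(f - \gamma). \]
\end{proposition}

\begin{proof}
Put $m = n-r$, which is positive since $F \ne E$. For $k=n$, formulas (\ref{rank}) and (\ref{degree}) become
\[
\rk N_F = \tfrac{1}{2} m(n+r+\e) \qquad \text{and} \qquad \deg N_F = (m+\e)f + (r-\e)h - re.
\]
If $r = 0$, then $h = 0$ and $\chi(N_F) = (n+\e)(f-\gamma)$. This is nonnegative by Criterion \ref{vanishing}, so we are done.

Suppose $r \ge 1$, so that $r - \e$ and $r + \e$ are nonnegative. As $F$ is orthogonal to $H$, the sheaf $F/H \subset E^*$ is contained in $(E/H)^*$. Both have rank $m$, so comparing degrees gives $h - f \le e - h$. Therefore
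\[
\deg N_F \ \le \ (m+\e)f + (r-\e)\frac{e+f}{2} - re \ = \ mf - (r+\e)\frac{e-f}{2} \ \le \ mf.
\]
Since $\rk N_F \ge \frac{1}{2}mn$, we get $0 \le \chi(N_F) \le m(f - \gamma)$. Both assertions follow, because $0 < m \le n - 1 \le n+\e$.
\end{proof}

\begin{proposition} \label{stability}
If $e \ge 1$ and $(V,E)$ is general in $\cL_e$, then $V$ is stable.
\end{proposition}

\begin{proof}
We may assume that $E$ is a semistable vector bundle, this being a nonempty open condition on $\cL_e$. Suppose that $F \ne 0$ is an isotropic subbundle with $f \le 0$. Then $F \neq E$, and Proposition \ref{lagrangian} shows that $k < n$. As $H \subset E$ and $F/H \subset E^*$, semistability gives $h \ge 0$ and $h - f \le e$. Hence $0 \le h \le e$.

Since $r \le k < n$, in (\ref{degree}) the coefficient of $f$ is positive and that of $h$ is at most $r$. Thus $\deg N_F \le rh - re \le 0$. Moreover $\rk N_F > 0$ by (\ref{rank}), since $r$ or $k - r$ is positive. As $g \ge 2$, we obtain $\chi(N_F) < 0$, contradicting Criterion \ref{vanishing}.
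\end{proof}

\section{Description of the Segre strata}

\subsection{Topological type}

The parity statement is a standard computation of characteristic classes.

\begin{proof}[Proof of Theorem \ref{parity}]
A Lagrangian subbundle $E$ of an orthogonal bundle $V$ reduces the structure group to $P$, and so, topologically, to the maximal compact subgroup $\mathrm{U}(n)$ of $P$. This group acts on $\cc^{2n} = E_0 \oplus \overline{E_0}$ by the complexification of its real representation $E_0$. Hence the real vector bundle which defines $w_2(V)$ is the one underlying $E$. By \cite[\S 14]{MS}, its class $w_2$ is the reduction of $c_1(E)$ modulo $2$. Thus
\begin{equation} \label{wtwo}
w_2(V) \ \equiv \ \deg E \mod 2,
\end{equation}
which gives both statements.
\end{proof}

\subsection{The strata in the moduli stack}

By Lemma \ref{pairs}, each $\cZ_e$ is irreducible. By the definition of $t$ and its semicontinuity,
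\begin{equation} \label{sandwich}
\{ V \in \cB : t(V) = 2e \} \ \subset \ \cZ_e \ \subset \ \{ V \in \cB : t(V) \le 2e \}.
\end{equation}

\begin{theorem} \label{strata}
Let $1 \le e < \gamma + d$, and let $V$ be general in $\cZ_e$.
\begin{enumerate}
\item The bundle $V$ is stable, and $t(V) = 2e$.
\item If $e < \gamma$, then $M(V)$ is a single point and $\dim \cZ_e = \dim \cL_e$.
\item If $e \ge \gamma$, then $\cZ_e$ is a component of $\cB$ and $\dim M(V) = (n+\e)(e-\gamma)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The image of a dense open subset of $\cL_e$ contains a dense open subset of $\cZ_e$. So $V$ belongs to a pair $(V,E)$ to which the results of \S 3 apply. In particular, $V$ is stable. Suppose that $V$ has a Lagrangian subbundle of degree $-f > -e$. Then $f \le e - d < \gamma$, where in the orthogonal case we use Theorem \ref{parity}. This contradicts Proposition \ref{lagrangian}, and (1) is proven.

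It follows that $\pi_e^{-1}(V) = M(V)$. By the theorem on fiber dimensions,
\begin{equation} \label{fiber}
\dim \cZ_e \ = \ \dim \cL_e - \dim M(V).
\end{equation}
If $e < \gamma$, then $M(V) = \{ E \}$ by Proposition \ref{lagrangian}, whence (2). If $e \ge \gamma$, then Criterion \ref{vanishing}, Proposition \ref{lagrangian} and Lemma \ref{pairs} give
\[
\dim M(V) \ \le \ (n+\e)(e-\gamma) \ = \ \dim \cL_e - \dim \cB.
\]
By (\ref{fiber}), this means that $\dim \cZ_e \ge \dim \cB$. So $\cZ_e$ is a component of $\cB$, and the inequality is an equality. This shows (3).
\end{proof}

\subsection{The strata in the moduli space}

For $1 \le e < \gamma + d$, let $\cZ_e^\circ \subset \cZ_e$ be a dense open substack on which the conclusions of Theorem \ref{strata} hold. Write $\M(2e)$ for the stratum $\MS_X(2n;2e)$ or $\MO_X(2n;2e)$. By (\ref{sandwich}), we have
\begin{equation} \label{descent}
\rho(\cZ_e^\circ) \ \subset \ \M(2e) \ \subset \ \rho(\cZ_e \cap \cB^{ss}) \ \subset \ \overline{\rho(\cZ_e^\circ)}.
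\end{equation}
Thus $\M(2e)$ is nonempty and irreducible, and its general point lies in $\rho(\cZ_e^\circ)$. As $\cZ_e^\circ$ consists of stable bundles, fact (c) of \S \ref{facts} gives $\dim \M(2e) = \dim \cZ_e$.

\begin{proof}[Proof of Theorems \ref{mainsymp} and \ref{mainorth}]
(1) There are exactly $d$ integers $e$ with $\gamma \le e < \gamma + d$, that is, with
\[ n(g-1) \ \le \ 2e \ \le \ n(g-1) + 2d - 1. \]
For each of them, $\cZ_e$ is a component of $\cB$ whose general member is stable with $t(V) = 2e$, by Theorem \ref{strata}. When $d = 2$, these two components are distinct by (\ref{wtwo}). So in both cases they exhaust $\cB$. By (\ref{sandwich}), every $V \in \cB$, semistable or not, satisfies $t(V) \le n(g-1) + 2d - 1$.

(2) Let $t = 2e$ with $1 \le e \le \gamma$. We have just seen that $\M(t)$ is nonempty and irreducible of dimension $\dim \cZ_e$. By Theorem \ref{strata} and (\ref{fiber}), this equals $\dim \cL_e$, and Lemma \ref{pairs} gives the stated value. If $e < \gamma$, then (\ref{descent}) applies also to $e+d$. By Lemma \ref{hecke},
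\[
\M(t) \ \subset \ \rho(\cZ_e \cap \cB^{ss}) \ \subset \ \rho(\cZ_{e+d} \cap \cB^{ss}) \ \subset \ \overline{\M(t+2d)}.
\]

(3) The uniqueness statements are Theorem \ref{strata} (2). For a general symplectic bundle, Theorem \ref{strata} (3) applies with $e = \lceil \gamma \rceil$. It gives $\dim M(V) = (n+1)(\lceil \gamma \rceil - \gamma)$, which is $0$ if $n(g-1)$ is even and $\frac{n+1}{2}$ if it is odd.
\end{proof}

\begin{remark}
We also recover the description of the dense orthogonal strata in \cite[\S 5.3]{CH}. Let $t = n(g-1) + i$ be even, where $0 \le i \le 3$. By Theorem \ref{strata} (3) and (\ref{wtwo}), the stratum $\MO_X(2n;t)$ is dense in $\MO_X(2n)^+$ if $4$ divides $t$, and in $\MO_X(2n)^-$ otherwise. Its general member satisfies $\dim M(V) = \frac{1}{2} i (n-1)$.
\end{remark}

\end{document}
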